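# A short proof of the Bernicot–Zhao interpolation theorem for abstract Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernicot and Zhao proved that a linearizable operator which is bounded on $L^2$, and from an abstract atomic Hardy space to $L^1$, is bounded on $L^p$ for $\sigma'<p\le 2$. Their proof uses a sharp maximal function, a measurable linearization, and the two-parameter good-$\lambda$ theorem of Auscher and Martell. We give a short proof that uses none of these. Its core is one pointwise inequality for the truncations of a single function. The proof gives the original norm estimate, covers all sublinear operators, and treats finite and infinite measure together.

## 1. The theorem

Let $(X,d,\mu)$ be a space of homogeneous type: $d$ is a quasi-distance, and $\mu$ is a doubling Borel measure that is positive and finite on balls. Functions may be real or complex, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2=L^2(\mu)$. With $Q$ ranging over balls, put

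$$MF(x)=\sup_{Q\ni x}\frac1{\mu(Q)}\int_Q|F|\,d\mu,\qquad M_2h=\big(M(|h|^2)\big)^{1/2}.$$

For each ball $Q$, let $B_Q$ be a bounded linear operator on $L^2$, and let $A_Q=I-B_Q$. An *atom* is a function $B_Qu$, where $u$ vanishes outside $Q$ and $\|u\|_2\le\mu(Q)^{-1/2}$. The space $H^1_{ato}$ of [BZ] consists of the a.e. convergent sums $\sum c_jm_j$ of atoms with $\sum|c_j|<\infty$. Its norm is the infimum of $\sum|c_j|$.

As in [BZ], we fix $\sigma\in(2,\infty]$ and assume

$$\Big(\frac1{\mu(Q)}\int_Q|A_Q^*h|^\sigma d\mu\Big)^{1/\sigma}\le\Lambda\inf_{x\in Q}M_2h(x)\qquad\text{for all balls }Q\text{ and all }h\in L^2. \tag{H}$$

Here $\Lambda\ge1$, and the left side is an essential supremum if $\sigma=\infty$. The alternative choice $A_Qu=u\mathbf 1_Q-B_Qu$ allowed in [BZ] gives the same condition.

An operator $T$ is *sublinear* if $|T(u+v)|\le|Tu|+|Tv|$ and $|T(cu)|=|c|\,|Tu|$ almost everywhere.

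**Theorem 1.** *Assume (H). Let $T$ be a sublinear operator on $L^2$ such that*

$$\|Tu\|_2\le N_2\|u\|_2\quad(u\in L^2),\qquad \|Tm\|_1\le N_1\quad(m\text{ an atom}).$$

*Let $\sigma'<p\le2$ and $\theta=2/p'$, so that $1/p=\theta/2+(1-\theta)$. Then*

$$\|Tf\|_p\le C\,N_2^{\theta}\big(N_1+N_2\mathbf 1_{\mu(X)<\infty}\big)^{1-\theta}\|f\|_p\qquad(f\in L^2\cap L^p).$$

*The constant $C$ depends only on $p,\sigma,\Lambda$ and the doubling and quasi-triangle constants.*

The main theorem of [BZ], Theorem 5.3, concerns linearizable operators that are bounded on $L^2$ and from $H^1_{ato}$ to $L^1$. Linearizable means that $|Tf(x)|=\|Uf(x)\|_{\mathcal B}$ for a linear operator $U$ into functions with values in a Banach space $\mathcal B$. Such operators are sublinear, and atoms have $H^1_{ato}$ norm at most $1$. Taking $N_1=\|T\|_{H^1_{ato}\to L^1}$ and using $(x+y)^{1-\theta}\le x^{1-\theta}+y^{1-\theta}$, we recover that theorem with its norm estimate.

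### Previous proofs

The proof in [BZ] has four stages.

1. A measurable $\mathcal B^*$-valued function is used to replace $T$ by a linear operator $V$.
2. An adapted sharp maximal operator $M^\sharp$ is introduced, and two endpoint bounds for $M^\sharp V^*$ are proved and interpolated.
3. The function $V^*g$ is controlled by $M^\sharp V^*g$, using the two-parameter good-$\lambda$ theorem of Auscher and Martell [AM, Theorem 3.1 and Section 5].
4. The estimate is dualized, and the linearization is undone by approximation.

Most of the work lies in the theorem quoted in stage 3. Its proof localizes the maximal operator to the balls of a Whitney covering and applies maximal inequalities at two exponents. It then tunes two parameters in order to absorb a term, whose finiteness must be secured.

Bernicot [B] later identified the real interpolation spaces when $\mu(X)=\infty$ and the Hardy space embeds in $L^1$. This also reaches sublinear operators in that case, and he stressed that only the bounds on atoms matter. His argument rests on the same theorem of [AM], followed by $K$-functional estimates and duality. Later general methods for self-improvement include local good-$\lambda$ inequalities [BKM] and operator-free sparse domination [LLO], which rely on stopping-time constructions. The simplest earlier proof of the theorem that I know is the original one.

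### What is new

The contribution is the proof, which has two steps.

* A pointwise inequality for $|h|^2\mathbf 1_{\{|h|>t\}}$ compares the tail of $h$ at height $t$ with its tail at height $t^{1-2/\sigma}$. This gives higher integrability of $h$ directly, with no localization and nothing to absorb.
* The scalar Hahn–Banach theorem, applied to one level set of $Tf$, reduces the operator estimate to this statement about a single function.

We quote only textbook results: the Vitali covering lemma, Lebesgue differentiation and the weak type $(1,1)$ of $M$ (see [CW], [AlM]), and the Hahn–Banach, Riesz representation and Marcinkiewicz theorems. No result of [BZ] or [AM] is used. Sections 2–4 contain the whole proof. Section 5 records a by-product at the endpoint $p=\sigma'$.

Several ideas are borrowed. Passing from a pointwise maximal inequality to tail integrals is a standard way to prove Gehring's lemma [Ge]; see also [Mi]. Tail integrals also replace good-$\lambda$ inequalities in the work of Acerbi and Mingione [AcM]. Testing against atoms, as in (3) below, is the argument of [BZ, Lemma 5.4]. Proposition 3 is a form of [BZ, Corollary 5.8], which is deduced there from the interpolation theorem. We argue in the opposite direction.

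## 2. The weak type inequality and its converse

Let $0\le F\in L^1$ and $a>0$. The maximal theorem says that

$$a\,\mu\{MF>a\}\le D\int F\,d\mu. \tag{1}$$

Here $D\ge1$ denotes a sufficiently large constant depending only on the doubling and quasi-triangle constants. If balls are not open, the measure of a level set of $MF$ may be read as outer measure throughout.

We also need Stein's classical converse [St]. We include its proof in the present setting.

**Lemma 2.** *If $\int F\,d\mu\le a\,\mu(X)$, then*

$$\int_{\{F>a\}}F\,d\mu\le D\,a\,\mu\{MF>a\}. \tag{2}$$

*Proof.* Let $\Omega=\{MF>a\}$. If $\Omega=X$, the hypothesis gives (2). Otherwise fix $x_0\notin\Omega$ and put $r_x=\operatorname{dist}(x,X\setminus\Omega)$. By Lebesgue differentiation, almost every $x\in\{F>a\}$ is the centre of a ball on which the average of $F$ exceeds $a$. That ball lies in $\Omega$, so $r_x>0$.

Consider the balls $B(x,r_x)$ for such points $x$ in $B(x_0,R)$. They lie in $\Omega$ and have radii less than $R$. Vitali's lemma selects a countable disjoint family $Q_i$ of them whose dilates $cQ_i$ cover all the centres, where $c>1$ depends only on the quasi-triangle constant. Each $cQ_i$ meets $X\setminus\Omega$, so the average of $F$ on it is at most $a$. Hence

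$$\int_{\{F>a\}\cap B(x_0,R)}F\,d\mu\le a\sum_i\mu(cQ_i)\le Da\sum_i\mu(Q_i)\le Da\,\mu(\Omega).$$

Let $R\to\infty$. ∎

## 3. Higher integrability of one function

For $h\in L^2$, put

$$\|h\|_*:=\sup_Q\Big(\frac1{\mu(Q)}\int_Q|B_Q^*h|^2d\mu\Big)^{1/2}=\sup_{m\text{ an atom}}|\langle m,h\rangle|. \tag{3}$$

The two expressions agree because $\langle B_Qu,h\rangle=\langle u,B_Q^*h\rangle$.

**Proposition 3.** *Assume (H), and let $2<q<\sigma$. If $h\in L^2$ satisfies $\|h\|_*\le1$ and $\|h\|_2^2\le\mu(X)$, then*

$$\|h\|_q^q\le C\,\|h\|_2^2,\qquad C=C(q,\sigma,\Lambda,D).$$

*Proof.* By Hölder's inequality, (H) remains true when $\sigma$ is decreased, so we may assume $\sigma<\infty$. For $t>0$, put

$$F_t=|h|^2\mathbf 1_{\{|h|>t\}},\qquad \Phi(t)=\int F_t\,d\mu,\qquad s=t^\gamma,\quad\text{where }\gamma=1-\frac2\sigma\in(0,1).$$

**A pointwise inequality.** For any ball $Q$ we have $|h|\le2\max(|B_Q^*h|,|A_Q^*h|)$. Also, $F_t$ is at most $|h|^2$, and at most $t^{2-\sigma}|h|^\sigma=(|h|/s)^\sigma$. Therefore

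$$F_t\le4|B_Q^*h|^2+\big(2|A_Q^*h|/s\big)^\sigma.$$

Average over $Q$, use $\|h\|_*\le1$ and (H), and take the supremum over the balls containing a given point. This gives

$$MF_t\le4+\big(2\Lambda\,M_2h/s\big)^\sigma\qquad\text{everywhere}. \tag{4}$$

**Comparison of tails.** Since $|h|^2\le s^2+F_s$, we have $M_2h\le\sqrt2\,s$ wherever $MF_s\le s^2$. With $a=4+(3\Lambda)^\sigma$, inequality (4) thus shows that

$$\{MF_t>a\}\subset\{MF_s>s^2\}.$$

Suppose $t^2\ge a$. Then $F_t>a$ wherever $F_t\ne0$, and $\int F_t\,d\mu\le\|h\|_2^2\le a\mu(X)$. Applying (2) to $F_t$ and (1) to $F_s$, we obtain

$$\Phi(t)\le Da\,\mu\{MF_t>a\}\le Da\,\mu\{MF_s>s^2\}\le K s^{-2}\,\Phi(s),\qquad K=D^2a. \tag{5}$$

**Conclusion.** Let $\tau=(q+\sigma)/2$ and $\Psi(t)=t^{\tau-2}\Phi(t)$. Then (5) reads

$$\Psi(t)\le K\,t^{-2(1-\tau/\sigma)}\,\Psi(t^\gamma)\qquad(t^2\ge a).$$

Since $\tau<\sigma$, there is $t_0>1$, independent of $h$, such that $\Psi(t)\le\Psi(t^\gamma)$ for all $t>t_0$. Finitely many applications of $t\mapsto t^\gamma$ bring any $t$ into $(0,t_0]$, where $\Psi\le t_0^{\tau-2}\|h\|_2^2$. So this bound on $\Psi$ holds for all $t>0$. By Fubini's theorem,

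$$\|h\|_q^q=(q-2)\int_0^\infty t^{q-3}\Phi(t)\,dt\le(q-2)\,\|h\|_2^2\int_0^\infty t^{q-3}\min\{1,(t_0/t)^{\tau-2}\}\,dt.$$

The last integral converges because $2<q<\tau$. ∎

## 4. Proof of Theorem 1

The case $p=2$ is a hypothesis, so let $\sigma'<p<2$. We may assume $N_1,N_2>0$, since the other cases follow by taking limits. Dividing $T$ by a constant, we may then assume

$$N_1+N_2\mathbf 1_{\mu(X)<\infty}=1.$$

Fix $f\in L^2\cap L^p$ and $\lambda>0$. The set $E=\{|Tf|>\lambda\}$ has finite measure because $Tf\in L^2$. The formula

$$\nu(u)=\int_E|Tu|\,d\mu$$

defines a seminorm on $L^2$, and $\nu(u)\le N_2\,\mu(E)^{1/2}\|u\|_2$. By the Hahn–Banach and Riesz theorems, there is $h\in L^2$ such that

$$\langle f,h\rangle=\nu(f),\qquad|\langle u,h\rangle|\le\nu(u)\quad\text{for all }u\in L^2.$$

Testing with atoms and with $u=h$ gives

$$\|h\|_*\le N_1\le1,\qquad\|h\|_2^2\le N_2^2\,\mu(E)\le\mu(X). \tag{6}$$

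The last inequality holds because $N_2\le1$ when $\mu(X)<\infty$. So Proposition 3 applies with $q=p'$, and

$$\lambda\,\mu(E)\le\nu(f)=\langle f,h\rangle\le\|f\|_p\|h\|_{p'}\le C\,\|f\|_p\,\big(N_2^2\,\mu(E)\big)^{1/p'}.$$

We have proved that, for every $p\in(\sigma',2)$,

$$\lambda\,\mu\{|Tf|>\lambda\}^{1/p}\le C\,N_2^{2/p'}\|f\|_p\qquad(f\in L^2\cap L^p,\ \lambda>0). \tag{7}$$

The Marcinkiewicz theorem [Gr, Theorem 1.3.2] states the following. If $p_0<p<p_1$ and $1/p=(1-\eta)/p_0+\eta/p_1$, then weak type $(p_i,p_i)$ bounds $W_i$ for a sublinear operator imply the strong type $(p,p)$ bound $C(p_0,p,p_1)\,W_0^{1-\eta}W_1^\eta$. Its proof applies the operator only to $f$ and its truncations, so it is valid for our $T$ when $f\in L^2\cap L^p$.

Apply it with (7) at two exponents satisfying $\sigma'<p_0<p<p_1<2$. Since $2/p'$ is an affine function of $1/p$, the result is

$$\|Tf\|_p\le C\,N_2^{2/p'}\|f\|_p.$$

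Undoing the normalization gives the stated estimate. ∎

## 5. A by-product at the endpoint

This section is not needed for Theorem 1. Inequality (5) also gives information at the exponent $\sigma'$, which the theorem excludes. Write $L(t)=\log(e+t)$.

**Corollary 4.** *Assume (H) with $\sigma<\infty$, and let $T$ be as in Theorem 1 with $N_1,N_2\le1$. There are constants $C$ and $k$, depending only on $\sigma,\Lambda,D$, such that*

$$\mu\{|Tf|>\lambda\}\le C\int\big(|f|/\lambda\big)^{\sigma'}L\big(|f|/\lambda\big)^k\,d\mu\qquad(f\in L^2,\ \lambda>0).$$

*Proof.* By homogeneity take $\lambda=1$. Define $E$ and $h$ as in Section 4. Then (6) holds, and hence so does (5).

For $\Psi(t)=t^{\sigma-2}\Phi(t)$, inequality (5) says that $\Psi(t)\le K\Psi(t^\gamma)$ when $t\ge\sqrt a$. Since $\sqrt a>e$, at most $1+\log\log t/\log(1/\gamma)$ steps bring such a $t$ below $\sqrt a$. With $b=\log K/\log(1/\gamma)$, it follows that

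$$\Phi(t)\le C\,t^{2-\sigma}L(t)^b\,\|h\|_2^2\qquad(t>0).$$

Put $n=b+2$. Summing over the sets $\{|h|\le1\}$ and $\{2^j<|h|\le2^{j+1}\}$ for $j\ge0$, we get

$$\int|h|^\sigma L(|h|)^{-n}d\mu\le\|h\|_2^2\Big(1+C\sum_{j\ge0}(j+1)^{-2}\Big)\le C_1\,\mu(E).$$

Let $k=n/(\sigma-1)$. For $x,y\ge0$ and $\varepsilon>0$, we have the Young-type inequality

$$xy\le\varepsilon\,y^\sigma L(y)^{-n}+C_\varepsilon\,x^{\sigma'}L(x)^k.$$

Indeed, if $xy$ exceeds the first term, then $y^{\sigma-1}<\varepsilon^{-1}xL(y)^n$. Since $\sigma>2$, this forces $y\le\max(1,C_\varepsilon x)$, and so $L(y)\le C_\varepsilon L(x)$. Substituting back gives $y\le C_\varepsilon x^{1/(\sigma-1)}L(x)^k$, as required.

Taking $\varepsilon=1/(2C_1)$, we conclude that

$$\mu(E)\le\int|f|\,|h|\,d\mu\le\tfrac12\mu(E)+C\int|f|^{\sigma'}L(|f|)^k\,d\mu.$$

Since $\mu(E)<\infty$, the corollary follows. ∎
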